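\documentclass[a4paper]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\title[A criterion for irreducibility]{A cohomological criterion for the irreducibility of singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact symplectic variety $X$ of large dimension that is smooth in codimension four is irreducible symplectic if and only if $h^0(X,\Omega^{[12]}_X)=1$. Thus the quasi-\'etale covers can be removed from the definition. For arbitrary singularities we determine all exceptions. They are quotients of complex tori, or of powers of possibly singular K3 surfaces, by groups containing the alternating group.
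\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The symplectic factors in the singular Beauville--Bogomolov decomposition are the \emph{irreducible symplectic varieties} of Greb--Kebekus--Peternell \cite[Definition~8.16]{GKP16}. Their definition restricts the differential forms on every quasi-\'etale cover, so verifying it usually requires control of the fundamental group of the smooth locus. For manifolds, Schwald showed that the $1$-forms and $2$-forms on the manifold itself decide the matter \cite[Theorem~1]{Sch20b}. This fails already for isolated singularities. We prove that in large dimension a single Hodge number nevertheless suffices.

\begin{thm}\label{main}
There is an integer $n_0$ with the following property. Let $X$ be a compact symplectic variety of dimension $2n$, with $n\geq n_0$, that is smooth in codimension four. Then $X$ is irreducible symplectic if and only if $h^0(X,\Omega_X^{[12]})=1$.
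\end{thm}

This follows from a classification that makes no assumption on the singularities. We say that a $2n$-dimensional symplectic variety has \emph{alternating type} if it is one of the following quotients by a finite group $G$ of symplectic automorphisms.
\begin{itemize}
\item $S^n/G$, where $S$ is an irreducible symplectic surface and $G$ contains the alternating group $\fA_n$, acting by permutation of the factors.
\item $T/G$, where $T$ is a complex torus, $G$ contains no non-trivial translation, and $G$ has a subgroup $\fA_n$ whose linear part is the permutation representation on $(\C^2)^n$.
\end{itemize}

\begin{thm}\label{classification}
Let $X$ be a compact symplectic variety of dimension $2n$, with $n\geq n_0$. Then $h^0(X,\Omega_X^{[12]})=1$ if and only if either $X$ is irreducible symplectic, or $X$ has alternating type and $h^0(X,\Omega_X^{[2]})=1$.
\end{thm}

The examples in Section~\ref{examples} show that the codimension in Theorem~\ref{main} is optimal, that a lower bound on $n$ is necessary, and that $12$ cannot be replaced by $6$. We do not know whether $8$ or $10$ would do, and we have not computed $n_0$. Like Schwald's theorem, our results depend on the classification of finite simple groups.

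\section{Three notions of irreducibility}

A \emph{compact symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities and a holomorphic symplectic form $\omega$ on $X_\reg$. By a \emph{form} on $X$ we mean a holomorphic form on $X_\reg$, and we write $h^{[p]}(X)=h^0(X,\Omega_X^{[p]})$. Forms extend to resolutions \cite[Corollary~1.8]{KS21}. Hence the numbers $h^{[p]}$ are bimeromorphic invariants and obey the K\"unneth formula. If $\dim X=2n$, multiplication by $\omega$ is injective on forms of degree less than $n$. For $n\geq 11$ this gives
\begin{equation}\label{lefschetz}
1\leq h^{[2]}(X)\leq h^{[4]}(X)\leq\dots\leq h^{[12]}(X).
\end{equation}

A \emph{quasi-\'etale cover} is a finite surjective map from a normal variety that is \'etale in codimension one. Such covers correspond to the subgroups of finite index in $\pi_1(X_\reg)$. One calls $X$
\begin{enumerate}
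\item[(a)] \emph{primitive} if $h^1(X,\mathcal O_X)=0$ and $h^{[2]}(X)=1$,
\item[(b)] \emph{cohomologically irreducible} if every form on $X$ is a polynomial in $\omega$,
\item[(c)] \emph{irreducible symplectic} if every quasi-\'etale cover of $X$ satisfies (b).
\end{enumerate}
Class (a) is the setting of the moduli theory of Bakker--Lehn \cite{BL22}. Class (b) was introduced by Matsushita \cite{Mat15}, who also required $\Q$-factorial terminal singularities. Class (c) is the one in the decomposition theorem \cite{HP19,BGL22}.

For manifolds the three classes coincide. That (b) implies (c) goes back to Huybrechts--Nieper-Wi{\ss}kirchen \cite[Proposition~A.1]{HN11}. Schwald completed their argument and showed that (a) implies (c), using theorems of Hiss--Szczepa\'nski and Lutowski on flat manifolds \cite{HS91,Lut18}. With singularities the classes differ. For instance, symmetric powers of K3 surfaces satisfy (b) but not (c), and Abuaf determined all permutation groups that can replace the symmetric group in this example \cite[Section~4]{Abu15}. The usual way from (b) to (c) is to compute $\pi_1(X_\reg)$, see \cite{PR23} and \cite[Section~1]{Car26}. Our criterion avoids this step.

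\begin{cor}\label{consequences}
\leavevmode
\begin{enumerate}
\item For $n\geq n_0$, conditions \textup{(b)} and \textup{(c)} are equivalent for varieties that are smooth in codimension four.
\item Let $X$ be as in Theorem~\ref{main}, projective, and with $h^{[12]}(X)=1$. Then $X$ is simply connected. The normal projective base of any Lagrangian fibration of $X$ is Fano, and it is $\mathbb P^n$ if it is smooth.
\end{enumerate}
\end{cor}
\begin{proof}
Both parts follow from Theorem~\ref{main}. The properties in (2) hold for projective irreducible symplectic varieties by \cite[Section~13]{GGK19} and \cite[Section~1.2]{Sch20a}.
\end{proof}

\section{Reduction to two kinds of quotients}

The first step adapts the argument of \cite[Section~3]{Sch20b} to singular varieties.

\begin{pro}\label{reduction}
Let $X$ be a compact symplectic variety with $h^{[2]}(X)=1$ that is not irreducible symplectic. Then $X$ is a quasi-\'etale quotient of one of the following kinds.
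\begin{enumerate}
\item $X=T/G$, where $T$ is a complex torus and $G$ is a finite group of symplectic automorphisms without non-trivial translations.
\item $X=Y^k/G$, where $Y$ is irreducible symplectic, $k\geq2$, and $G$ is a finite subgroup of $\Aut(Y,\omega_Y)\wr\fS_k$.
\end{enumerate}
\end{pro}
\begin{proof}
By \cite[Theorem~A]{BGL22}, some quasi-\'etale cover $X'$ of $X$ is a product of a torus, irreducible symplectic varieties and irreducible Calabi--Yau varieties of dimension at least three. Factors of the last kind carry no forms of degree one or two, so they would lie in the kernel of $\omega$. Thus $X'=T\times Y_1\times\dots\times Y_k$ with $Y_i$ irreducible symplectic.

Let $\hat X\to X$ be the Galois closure of $X'\to X$, with group $G$. A subgroup of finite index in a product contains a product of subgroups of finite index. So $\hat X$ is covered by a product of quasi-\'etale covers of the factors of $X'$. That product has the same forms as $X'$, and hence so does $\hat X$. On $\hat X$ we write
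\[
\omega=\eta+\omega_1+\dots+\omega_k
\]
according to the factors. The common kernel of all $1$-forms is $G$-invariant. It equals $\ker\eta$, and $\eta=\omega$ on its $\omega$-orthogonal complement. Therefore $\eta$ is $G$-invariant, and $h^{[2]}(X)=1$ gives $\eta=\omega$ or $\eta=0$. If $\eta=\omega$, then $\hat X$ is a torus, and dividing by the translations in $G$ yields (1).

Suppose that $\eta=0$. The degenerate forms in $\bigoplus\C\omega_i$ are the union of the coordinate hyperplanes. Hence $G$ permutes the lines $\C\omega_i$. As it fixes $\omega$, it permutes the $\omega_i$.

Let $U\subset\hat X$ be the preimage of $X_\reg$. The group $N=\pi_1(U)$ is normal in $\pi_1(X_\reg)$ and has finite index in $\prod_i\pi_1(Y_{i,\reg})$. The leaves of the foliation $\bigcap_{j\neq i}\ker\omega_j$ on $U$ are the connected components of the fibres over $\prod_{j\neq i}Y_j$. A general leaf is a finite \'etale cover of the complement of a subset of codimension at least two in $Y_{i,\reg}$. Its fundamental group is the normal subgroup $N_i=N\cap\pi_1(Y_{i,\reg})$ of $N$. Since $G$ permutes these foliations, $\prod N_i$ is normal in $\pi_1(X_\reg)$. Passing to the corresponding cover, we may assume $\hat X=\prod Y_i$.

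If $g\in G$ and $g^*\omega_j=\omega_i$, then $\mathrm{pr}_j\circ g$ is constant on the fibres of $\mathrm{pr}_i$. So $g$ is a permutation of the factors followed by isomorphisms between them. The factors are permuted transitively because $h^{[2]}(X)=1$, so we may identify them with a single $(Y,\omega_Y)$. Finally, if $k=1$, every quasi-\'etale cover of $X$ is dominated by one of $Y$, and $X$ is irreducible symplectic. Thus $k\geq2$.
\end{proof}

In case (1) we write $T=L/\Lambda$ and regard $G$ as a subgroup of $\Sp(L)$. The forms on $X$ are the $G$-invariants in $\bigwedge^\bullet L^*$. Since $L$ is self-dual, $\Lambda\otimes\C\cong L\oplus L$. In particular \emph{the character of $L$ is rational}.

\section{Groups permuting the factors of a product}

We treat two situations together. Let $(M,\omega_M)$ be an irreducible symplectic variety or a complex symplectic vector space. For a vector space, automorphisms are linear and forms have constant coefficients. We give $M^k$ the form $\omega=\omega_1+\dots+\omega_k$.

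\begin{lem}\label{lifting}
Let $\mathcal K$ be a group, $n\geq21$, and $G\subset\mathcal K\wr\fS_n$ a finite subgroup whose image in $\fS_n$ contains $\fA_n$. Let $K\subset\mathcal K$ be the group induced on the first factor by its stabilizer. If $11\nmid|K|$, then a conjugate of $G$ under $\mathcal K^n$ contains the standard subgroup $\fA_n$.
\end{lem}
\begin{proof}
Call a lift in $G$ of an $\ell$-cycle \emph{clean} if it has order $\ell$ and acts trivially on the factors outside the cycle. Consider a sequence of clean lifts in which each support meets the union of the previous ones in exactly one index. Identifying the factors successively along the cycles, we can conjugate all these lifts to standard permutations at once.

Every $11$-cycle has a lift of $11$-power order, and this lift is clean because $11\nmid|K|$. The commutator of two such lifts whose supports meet in one index is a clean lift of a $3$-cycle. By conjugation in $G$, every $3$-cycle has a clean lift. We normalize clean lifts of $(1\,2\,3),(3\,4\,5),\dots$ as above. This proves the claim for odd $n$, and gives $\fA_{n-1}\subset G$ for even $n$.

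For even $n$, take a clean lift $c$ of $(1\,2\,n)$. After changing the identification of the last factor, $c=d(1\,2\,n)d^{-1}$ with $d\in\mathcal K^n$ supported at the index $2$. Conjugation by $(1\,3)(2\,4)$ gives $c'=d'(3\,4\,n)d'^{-1}\in G$ with $d'$ supported at $4$. Put $e=dd'$. Then $c=e(1\,2\,n)e^{-1}$ and $c'=e(3\,4\,n)e^{-1}$. So $G$ contains $e(1\,3\,n)e^{-1}=(1\,3\,n)$, and hence $\fA_n$.
\end{proof}

\begin{pro}\label{imprimitive}
Let $k\geq2$ and $\dim M^k=2n$ with $n\geq21$. Let $G\subset\Aut(M,\omega_M)\wr\fS_k$ be a finite group whose invariant $12$-forms are the multiples of $\omega^6$. If $M$ is a vector space, assume that the character of $M^k$ is rational. Then $\dim M=2$, and a conjugate of $G$ contains $\fA_n$.
\end{pro}
\begin{proof}
As in \eqref{lefschetz}, the invariant forms of degree $2$ and $4$ are multiples of $\omega$ and $\omega^2$. If $\dim M\geq4$, the form $\sum\omega_i^2$ contradicts this. So $\dim M=2$ and $k=n$.

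Each orbit of $G$ on the $6$-element sets $I$ of indices gives an invariant form $\sum_I\bigwedge_{i\in I}\omega_i$. So there is only one orbit. A permutation group of degree at least $12$ with this property is $6$-transitive \cite{LW65}, and a $6$-transitive group contains $\fA_n$ \cite[Chapter~7]{Cam99}. By Lemma~\ref{lifting} it remains to show that $11\nmid|K|$.

If $M$ is a surface, its minimal resolution is a K3 surface. Its symplectic automorphisms of finite order have order at most $8$ \cite{Nik79}.

If $M=\C^2$, suppose that $11$ divides $|K|$. Then $K\subset\SL_2(\C)$ is cyclic or binary dihedral. Let $B$ be the kernel of $G\to\fS_n$. The quotient of $K$ by the image of $B$ is a solvable quotient of $\fA_{n-1}$ or $\fS_{n-1}$, so it has order at most two. Thus the elements of order dividing $11$ in $B$ form a non-trivial abelian normal subgroup $A$ of $G$.

The group $A$ acts on the $i$-th factor by non-trivial characters $\lambda_i^{\pm1}$. We get two $G$-invariant equivalence relations on the indices, defined by $\lambda_i=\lambda_j^{\pm1}$ and by $\langle\lambda_i\rangle=\langle\lambda_j\rangle$. By rationality $\lambda_1^2$ occurs in $M^n$, so the second relation is strictly coarser than the first. Since $\fA_n$ is primitive, the first is equality and the second has a single class. This forces $n\leq5$, a contradiction.
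\end{proof}

\section{Invariant forms and conjugacy classes}

Let $(L,\omega)$ be a symplectic vector space of dimension $2n$ and $G\subset\Sp(L)$ a finite group such that
\begin{equation}\label{hyp}
\Bigl(\bigwedge\nolimits^{12}L^*\Bigr)^G=\C\,\omega^6.
\end{equation}
Call $g\in G$ \emph{admissible} if every eigenspace of $g+g^{-1}$ has codimension at least $12$. The following estimate is the core of the proof.

\begin{pro}\label{classes}
There is an absolute constant $c>0$ such that, for $n\geq20$, every admissible element of $G$ has at least $cn^3$ conjugates.
\end{pro}

We put $\tau=\frac12\tr$. For an endomorphism $C$ of $L$ we define $e_j(C)$ by
\begin{equation}\label{newton}
\sum_{j\geq0}e_j(C)t^j=\det(1+tC)^{1/2}=\exp\Bigl(\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\,\tau(C^i)\,t^i\Bigr).
\end{equation}
We write $\E$ for the average over $h\in G$. The next lemma is a Pfaffian analog of the quadrature formulas for expected characteristic polynomials of Marcus--Spielman--Srivastava \cite{MSS22} and Hall--Puder--Sawin \cite{HPS18}.

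\begin{lem}\label{quadrature}
If $A$ and $B$ are self-adjoint with respect to $\omega$, then
\[
\E\,e_6(AhBh^{-1})=\frac{e_6(A)\,e_6(B)}{\binom n6}.
\]
\end{lem}
\begin{proof}
Let $J$ be the matrix of $\omega$. The matrices $X=JB$ and $Y=AJ^{-1}$ are skew-symmetric, and $X$ represents the $2$-form $\alpha_B=\omega(\cdot,B\,\cdot)$. Expanding the Pfaffian of $\left(\begin{smallmatrix}X&1\\-1&tY\end{smallmatrix}\right)$ gives
\begin{equation}\label{pfaffian}
\det(1+tAB)^{1/2}=\sum_{I}\pm\, t^{|I|/2}\Pf(X_I)\Pf(Y_I).
\end{equation}
Here $I$ runs over the index sets of even size, $X_I$ and $Y_I$ are principal submatrices, and the signs depend only on $I$. The $\Pf(X_I)$ with $|I|=12$ are the coefficients of $\alpha_B^6/6!$. So for fixed $A$, the number $e_6(AB)$ is a linear function of $\alpha_B^6$.

By \eqref{hyp}, the average of the forms $\alpha_{hBh^{-1}}^6$ is $\gamma\,\omega^6$ for some $\gamma\in\C$. Hence $\E\,e_6(AhBh^{-1})=\gamma\,e_6(A)$ for all $A$. Taking $A=1$ gives $e_6(B)=\gamma\binom n6$.
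\end{proof}

\begin{proof}[Proof of Proposition~\ref{classes}]
Let $g$ be admissible. The eigenspaces of $g+g^{-1}$ are non-degenerate, and some sum of them has dimension $2r$ with $6\leq r\leq n/2$. Indeed, if one eigenspace has dimension at least $12$, we take it or its complement. Otherwise we add eigenspaces until $6\leq r\leq10$.

Let $P$ be the spectral projection onto this sum. It is self-adjoint both for $\omega$ and for a $G$-invariant Hermitian product. It suffices to bound the number $\nu$ of its $G$-conjugates from below.

\emph{Suppose that $r\leq\sqrt n$.} The eigenvalues of $PhPh^{-1}$ are non-negative, and they have even multiplicity by \eqref{pfaffian}. So $e_6(PhPh^{-1})\geq0$, and the value is $\binom r6$ when $h$ commutes with $P$. Lemma~\ref{quadrature} gives
\[
\nu\geq\binom n6\Big/\binom r6\geq(n/r)^6\geq n^3.
\]

\emph{Suppose that $r>\sqrt n$.} Below, $C$ denotes absolute constants. Put
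\[
\delta=r/n,\qquad v=r^2/n\geq1,\qquad A=P-\delta,\qquad B=hAh^{-1},\qquad x=\tau(AB).
\]
Then $\|A\|\leq1$, $\tau(A)=0$ and $\tau(A^2)=r(1-\delta)\geq r/2$. The numbers $p_i=\tau((AB)^i)$ are real. From $A^2=(1-2\delta)A+\delta(1-\delta)$ we get, for $i\geq2$,
\[
|p_i|\leq\tau(A^2B^2)=(1-2\delta)^2x+n\delta^2(1-\delta)^2\leq|x|+v.
\]
By \eqref{newton}, $6!\,e_6(AB)-x^6$ is a fixed linear combination of monomials $x^ap_{i_1}\cdots p_{i_b}$ with $b\geq1$, all $i_\ell\geq2$, and $a+2b\leq6$. Such a monomial is bounded in absolute value by $2^b(|x|^{a+b}+|x|^av^b)$. As $a+b\leq5$ and $v\geq1$, Young's inequality yields
\[
6!\,e_6(AB)\geq\tfrac12x^6-Cv^3.
\]
On the other hand, $\tau(A)=0$ and $|\tau(A^i)|\leq n$ give $|e_6(A)|\leq Cn^3$. So $\E\,e_6(AB)\leq C$ by Lemma~\ref{quadrature}, and therefore $\E\,x^6\leq Cv^3$. The elements $h$ commuting with $P$ contribute at least $(r/2)^6/\nu$ to this average. Hence $\nu\geq c\,r^6/v^3=cn^3$.
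\end{proof}

\section{Torus quotients with a single $12$-form}

We use the following facts on finite groups. For the first two see \cite[(31.13), (23.9)]{Asc00}.

\begin{enumerate}
\item[(F1)] The generalized Fitting subgroup $F^*(G)$ is the central product of the components of $G$ and the largest normal $p$-subgroups $O_p(G)$. It contains its centralizer.
\item[(F2)] A $p$-group whose characteristic abelian subgroups are cyclic is a central product $E\circ R$. Here $E$ is extraspecial or trivial, and $R$ is cyclic, dihedral, semidihedral or generalized quaternion.
\item[(F3)] For large $m$, the only non-trivial irreducible projective representation of $\fA_m$ of degree less than $m(m-3)/4$ is the standard one of degree $m-1$, see \cite{Ras77,Wag77}.
\item[(F4)] Let $S$ be a simple group of Lie type over $\F_q$. Up to absolute constants, its non-trivial complex projective representations have degree at least $q^e$, and a long root element has at most $q^{2e}$ conjugates under $\Aut(S)$. Here $e$ is given by the following table.
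\end{enumerate}
\[
\begin{array}{c|ccccc}
S&A_\ell,\ {}^2A_\ell,\ C_\ell&B_\ell\ (\ell\geq3)&D_\ell,\ {}^2D_\ell&G_2&{}^3D_4\\\hline
e&\ell&2\ell-2&2\ell-3&3&5
\end{array}
\]
\[
\begin{array}{c|ccccccc}
S&F_4&E_6,\ {}^2E_6&E_7&E_8&{}^2B_2&{}^2G_2&{}^2F_4\\\hline
e&8&11&17&29&3/2&2&11/2
\end{array}
\]
The degree bound is due to Landazuri--Seitz \cite{LS74}, see \cite[Table~5.3.A]{KL90}. Outside the last three columns, $2e$ is the dimension of the class of long root elements in the algebraic group. In the last three columns we use the centre of a Sylow subgroup in the defining characteristic as the long root subgroup. Its non-trivial elements have centralizers of order $q^2$, $q^3$ and $q^{12}(q^2+1)(q-1)$, respectively.

The analysis of $F^*(G)$ below follows the usual pattern for primitive linear groups, compare \cite{GT05}. Because of Proposition~\ref{classes}, it needs no character values of the simple groups.

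\begin{pro}\label{linear}
Let $n$ be sufficiently large, and let $G\subset\Sp(L)$ be a finite group with rational character satisfying \eqref{hyp}. Then $G$ has a subgroup $\fA_n$ that acts on $L\cong(\C^2)^n$ by permuting the factors.
\end{pro}
\begin{proof}
The invariant forms of degree $2$ and $4$ are multiples of $\omega$ and $\omega^2$. Suppose that $G$ permutes the summands of an orthogonal decomposition of $L$ into at least two non-degenerate subspaces. Then it does so transitively, and Proposition~\ref{imprimitive} applies. We assume from now on that there is no such decomposition. All implied constants below are absolute.

\emph{Step 1. Normal subgroups.} Let $N$ be normal in $G$, with isotypic components $L_\theta$. The subspaces $L_\theta+L_{\bar\theta}$ form an orthogonal decomposition permuted by $G$, so there is only one of them. Thus the constituents of $L|_N$ are a faithful irreducible representation $\theta$ and its conjugate $\bar\theta$. By rationality, $\theta$ has no other Galois conjugates. This has three consequences.
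\begin{itemize}
\item A non-trivial normal subgroup fixes no non-zero vector.
\item Abelian normal subgroups are cyclic of order $1$, $2$, $3$, $4$ or $6$. In particular $O_p(G)=1$ for $p\geq5$.
\item There are at most $\log_2(2n)$ components, and none fixes a non-zero vector. Indeed, if $N$ is their product, then $\theta$ is a tensor product of non-trivial representations of the components.
\end{itemize}

\emph{Step 2. A large alternating component.} Suppose that a component $Q$ has simple quotient $\fA_m$ with $m>3\sqrt n$. By (F3), $Q=\fA_m$ and $L=W\otimes U$, where $W$ is the standard representation and $Q$ acts trivially on $U$. Since $(m-1)^2>2n$, the component $Q$ has no other conjugate, so it is normal.

The form $\omega$ is the product of the invariant quadratic form on $W$ and a symplectic form $\omega_U$. Every automorphism of $Q$ is induced by $\fS_m$, so $G$ lies in the image of $\mathrm O(W)\times\Sp(U)$. Choose an orthonormal basis $w_i$ of $W$, write $x=\sum w_i\otimes x_i$, and put
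\[
\omega_{ij}(x,y)=\tfrac12\bigl(\omega_U(x_i,y_j)+\omega_U(x_j,y_i)\bigr),\qquad\Psi=\sum_{i,j}\omega_{ij}\wedge\omega_{ij}.
\]
Then $\Psi$ is $G$-invariant, so it is a multiple of $\omega^2$. Suppose that $U$ contains two orthogonal non-degenerate planes $U_1,U_2$. On $w_1\otimes U$ we have $\Psi=\omega^2\neq0$, whereas on $w_1\otimes U_1\oplus w_2\otimes U_2$ we have $\Psi=0\neq\omega^2$. This is impossible. So $\dim U=2$ and $m=n+1$, and the subgroup $\fA_n\subset Q$ is as required.

In every other case we find an admissible element with $o(n^3)$ conjugates, contradicting Proposition~\ref{classes}.

\emph{Step 3. Other components.} Let $Q$ be a component not covered by Step 2, with simple quotient $S$. By the classification and (F4), $\log|Q|=o(n)$. For a non-central $g\in Q$, at most $\log_2|Q|$ conjugates of $g$ generate $Q$. They have no common eigenvector, since $Q$ is perfect and fixes no non-zero vector. So every eigenspace of $g$ has codimension at least $2n/\log_2|Q|\geq12$.

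Let such a $g$ have prime order $p$. If $p=2$, it is admissible. If $p\geq5$, it is also admissible, because by rationality all primitive $p$-th roots of unity occur equally often. If $p=3$, it is admissible provided that $\dim L^g\geq12$. We distinguish three cases.

(i) Let $S$ belong to a fixed finite list. By Burnside's theorem some prime $p\geq5$ divides $|S|$. An element of order $p$ in $Q$ is non-central by Step 1. It is admissible and has $O(\log n)$ conjugates in $G$. This disposes of the sporadic groups, of $\fA_m$ for $m\leq7$, of the groups of Lie type with exceptional Schur multiplier, and of those over $\F_3$ of rank at most $8$.

(ii) Let $S=\fA_m$ with $8\leq m\leq3\sqrt n$. The lift of order $5$ of a $5$-cycle is admissible. It has $O(m^5\log n)=O(n^{5/2}\log n)$ conjugates.

(iii) Let $S$ be one of the remaining groups of Lie type, in characteristic $p$. The centre of $Q$ has order prime to $p$, so $p$-subgroups of $S$ lift uniquely to $Q$. By (F4), a long root element has $O(n^2\log n)$ conjugates in $G$. It is admissible unless $p=3$.

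For $p=3$ and $q\geq9$, take a subgroup of order $9$ in a long root subgroup. Each of its characters is trivial on one of its four subgroups of order $3$. So some long root element $g$ has $\dim L^g\geq2n/4$.

For $q=3$, the group $S$ is classical of rank greater than $8$. There is then a homomorphism $\Sp_6(3)\to S$ taking transvections to long root elements. Consider the unipotent radical $\operatorname{Sym}^2\F_3^3$ of the stabilizer of a Lagrangian subspace of $\F_3^6$. Its characters correspond to ternary quadratic forms over $\F_3$, and each of these has an isotropic vector. Hence every character is trivial on one of the $13$ transvection subgroups of the radical. So some long root element $g$ has $\dim L^g\geq2n/13$, and is admissible.

\emph{Step 4. No components.} Now $F^*(G)=O_2(G)\times O_3(G)$. Since $\omega$ spans the invariant $2$-forms, $L$ is irreducible or a sum of two conjugate irreducible representations \cite[Section~4]{Sch20b}. Hence $|G|\geq n^2$. By (F1), the order of $N=O_p(G)$ is as large as we wish, for $p=2$ or $p=3$.

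Write $N=E\circ R$ as in (F2). The Frattini subgroup of $N$ is abelian and normal in $G$, so it has order at most $4$. Hence $|R|\leq16$, and $|E|=p^{1+2m}$ with $m\geq2$. Faithful representations of $E$ have degree at least $p^m$, so $|N|=O(n^2)$.

Choose a non-central $g\in E$ of order $p$ and a generator $z$ of $Z(E)$. The group $\langle z\rangle$ is normal in $G$, so it fixes no non-zero vector. As $g$ is conjugate to $gz$ in $E$, all $p$-th roots of unity occur equally often as eigenvalues of $g$. Thus $g$ is admissible, and it has at most $|N|=O(n^2)$ conjugates.
\end{proof}

A group acts on a torus by affine maps, so an element with eigenvalue $1$ need not have a fixed point. To produce singularities we use the action of a normalizer on $H^2$, a device familiar from the study of flat manifolds \cite{HS91}.

\begin{lem}\label{singular}
If $X$ has alternating type and $n\geq7$, then its singular locus has codimension at most four.
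\end{lem}
\begin{proof}
Symplectic groups contain no complex reflections. So a smooth point with non-trivial stabilizer maps to a singular point of $X$. It suffices to show that $g=(1\,2\,3)$ fixes a smooth point, as its fixed locus has codimension four there. This is clear on $S^n$.

On $T=L/\Lambda$, the lifts of the elements of $G$ to $L$ form an extension of $G$ by $\Lambda$. The element $g$ has a fixed point if and only if the restriction $\kappa\in H^2(\langle g\rangle,\Lambda)$ of the extension class vanishes. The class $\kappa$ is invariant under the normalizer of $\langle g\rangle$. Cup product gives an isomorphism
\[
\bigl(\Lambda^g/(1+g+g^2)\Lambda\bigr)\otimes H^2(\langle g\rangle,\Z)\cong H^2(\langle g\rangle,\Lambda),
\]
which is equivariant for the normalizer.

The elements $s_1=(1\,2)(4\,5)$ and $s_2=(1\,2)(6\,7)$ invert $g$, so they act by $-1$ on $H^2(\langle g\rangle,\Z)\cong\Z/3$. Thus $\kappa$ corresponds to an element $u$ of the first factor with $s_1u=s_2u=-u$. But $(1-s_1)(1-s_2)$ annihilates $L^g=\{z_1=z_2=z_3\}$, and hence $\Lambda^g$. So $4u=0$. Since also $3u=0$, we get $\kappa=0$.
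\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{classification}]
Suppose that $h^{[12]}(X)=1$ and that $X$ is not irreducible symplectic. By \eqref{lefschetz} we have $h^{[2]}(X)=1$, so Proposition~\ref{reduction} applies. Then $X$ has alternating type, by Proposition~\ref{linear} in case (1) and by Proposition~\ref{imprimitive} in case (2).

Conversely, $h^{[12]}=1$ is clear for irreducible symplectic varieties and for the quotients $S^n/G$. Let $X=T/G$ have alternating type, with coordinates $(z_i,w_i)$ on $(\C^2)^n$. A monomial of degree $12$ omits at least two factors, so the $\fA_n$-invariant $12$-forms are $\fS_n$-invariant. The orbit sum of a monomial vanishes if two factors contribute only $dz_i$, or if two contribute only $dw_i$. So these invariants form a space of dimension at most two, with basis
\[
\omega^6\quad\text{and}\quad\omega^5\wedge\sum dz_i\wedge\sum dw_i.
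\]
Every $12$-form on $X$ is therefore $\omega^5\wedge\gamma$ for a unique $2$-form $\gamma$, which must be $G$-invariant. Hence $h^{[12]}(X)=h^{[2]}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{singular}, $X$ does not have alternating type. The claim follows from Theorem~\ref{classification}.
\end{proof}

\section{Examples and sharpness}\label{examples}

Let $S$ be a K3 surface. Each variety below has the quasi-\'etale cover $S^n$ with $n\geq2$, so it is not irreducible symplectic. For $G\subset\fS_n$, the number $h^{[2j]}(S^n/G)$ counts the orbits of $G$ on $j$-element subsets, and there are no forms of odd degree. A permutation with $c$ cycles, fixed points included, has a fixed locus of codimension $2(n-c)$.

\begin{itemize}
\item \emph{The codimension.} For $n\geq3$, the quotient $S^n/\fA_n$ is cohomologically irreducible, and its singular locus has codimension exactly four. So smoothness in codimension three does not suffice in Theorem~\ref{main}.
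\item \emph{The dimension.} The group $\mathrm{PGL}_2(\F_8)\subset\fS_9$ is transitive on the subsets of each size. It is one of the groups in \cite[Section~4]{Abu15}. The quotient $S^9/\mathrm{PGL}_2(\F_8)$ is cohomologically irreducible, and its singular locus has codimension eight. Hence $n_0\geq10$.
\item \emph{The degree.} Let $n=q+1$ for a prime power $q$. The group $\mathrm{PGL}_2(\F_q)\subset\fS_n$ is sharply $3$-transitive. The quotient has $h^{[2]}=h^{[4]}=h^{[6]}=1$, and its singular locus has codimension at least $n-2$. So the forms of degree less than eight do not detect irreducibility.
\item \emph{Isolated singularities.} Let $n\geq2$ be a power of two and $\iota$ a symplectic involution of $S$. The map
\[
g(x_1,\dots,x_n)=(x_2,\dots,x_n,\iota x_1)
\]
generates a cyclic $2$-group. Its only involution is $(\iota,\dots,\iota)$, which has finitely many fixed points. Thus $S^n/\langle g\rangle$ is a primitive symplectic variety with isolated singularities, and Schwald's criterion fails for it.
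\end{itemize}

\end{document}
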